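\documentclass{article}
\usepackage[left=30truemm, right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{Sharp Degree Conditions for Partitioning a Graph\\ into $k$-connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-proper partition of a graph $G$ of order $n$ divides $V(G)$ into sets that induce $k$-connected subgraphs.
Furuya, Kashima and Ota proved that, apart from some exceptions, a graph with $\sigma^*(G)\geq n$ has a 2-proper partition with at most $\alpha^*(G)$ parts.
We extend their two invariants and their theorem to every $k$.
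For $k\geq 3$ there are no exceptions: if $n>k$ and $\sigma_k^*(G)\geq n-\frac{k-1}{2}$, then $G$ has a $k$-proper partition with at most $\alpha_k^*(G)$ parts.
It follows that minimum degree $\delta\geq\sqrt{(k-1)n}+\frac{k-3}{2}$ forces a $k$-proper partition with at most $\frac{n-k+1}{\delta-k+2}$ parts, and we show that $\frac{k-3}{2}$ cannot be replaced by a smaller constant.
This settles a conjecture of Borozan et al.: it is true for $k=3$ and false for every $k\geq 4$.
For $\delta\geq 8k^2$, we also determine the least order of a graph with minimum degree $\delta$ and no $k$-proper partition.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
We write $d(x)$, $N(x)$ and $N[x]$ for the degree, the neighborhood and the closed neighborhood of a vertex $x$ in a graph $G$.
For $Q\subseteq V(G)$, the set $N(Q)$ consists of the vertices outside $Q$ with a neighbor in $Q$.
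The minimum degree and the independence number are denoted by $\delta(G)$ and $\alpha(G)$.
A vertex set is identified with the subgraph it induces.
We put $[q]=\{1,\dots,q\}$ and $t^+=\max\{t,0\}$.

\subsection{Minimum degree conditions for $k$-proper partitions}

A graph is \textit{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them.
A partition of $V(G)$ is \textit{$k$-proper} if all its parts are $k$-connected.
Ferrara, Magnant and Wenger~\cite{Ferrara} showed that a graph of order $n$ with $\delta(G)\geq 2k\sqrt n$ has such a partition.
Borozan et al.~\cite{Borozan} found the right order of magnitude.

\begin{theorem}[\cite{Borozan}]
Let $k\geq 2$ and $c=\frac{2123}{180}$.
Every graph of order $n$ with minimum degree $\delta\geq\sqrt{c(k-1)n}$ has a $k$-proper partition with at most $cn/\delta$ parts.
\end{theorem}

They also noted that the constant in the degree condition can be lowered to $\frac{193}{30}$ if more parts are allowed.
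Earlier, Nikiforov and Schelp~\cite{Nikiforov} had shown that if $\delta\geq\sqrt{2(k-1)n}$, then disjoint $k$-connected subgraphs cover all but at most $2n(k-1)/\delta$ vertices.
Borozan et al.\ proposed the following conjecture and proved it for $k=2$.
As far as we know, it has remained open for every $k\geq 3$.

\begin{conjecture}[\cite{Borozan}]\label{conj}
Let $k\geq 2$.
Every graph of order $n$ with minimum degree $\delta\geq\sqrt{(k-1)n}$ has a $k$-proper partition with at most $\frac{n-k+1}{\delta-k+2}$ parts.
\end{conjecture}

\subsection{The invariants $\sigma_k^*$ and $\alpha_k^*$}

The case $k=2$ was strengthened by Chen, Guo and Yang~\cite{Chen}, and further by Furuya, Kashima and Ota~\cite{FKO}.
For a nonempty independent set $I$, let $\delta_G(I)$ be the least degree of a vertex in $I$.
In \cite{FKO}, $\sigma^*(G)$ denotes the least degree sum of an independent set $I$ with $|I|>\delta_G(I)$, and $\alpha^*(G)$ denotes the largest size of an independent set with degree sum less than $n$.

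\begin{theorem}[\cite{FKO}]\label{fko}
A graph $G$ of order $n$ with $\sigma^*(G)\geq n$ has a 2-proper partition with at most $\alpha^*(G)$ parts, unless it belongs to an explicit family of graphs of minimum degree at most 3.
\end{theorem}

We extend these invariants to every $k\geq 2$.
Throughout the paper, we put
\[
s=k-1\qquad\text{and}\qquad D(x)=d(x)+1.
\]
For an independent set $I$, let $w_k(I)=\sum_{x\in I}(D(x)-s)$.
Call $I$ \textit{$k$-light} if $w_k(I)\leq n-s$, and let $\alpha_k^*(G)$ be the largest size of a $k$-light set.

Next, write $\delta_G(I)+1=sq+m$ with $q\geq 0$ and $m\in[s]$.
Call $I$ \textit{$k$-large} if $|I|=q+1$, and in this case put
\[
\hat w_k(I)=w_k(I)-(q-1)(s-m).
\]
Equivalently, one vertex $x$ of least degree in $I$ contributes $qm$ instead of $D(x)-s$.
Let $\sigma_k^*(G)$ be the minimum of $\hat w_k(I)$ over all $k$-large sets, or $+\infty$ if there is none.
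For $k=2$ the correction term vanishes, and we have $\sigma_2^*=\sigma^*$ and $\alpha_2^*=\alpha^*$.

To compare these invariants with the minimum degree, we define, for $\delta+1=sq+m$ with $m\in[s]$,
\begin{equation}\label{eq:f}
f_k(\delta)=s+q(\delta+1-s+m)=\frac{(\delta+1-s/2)^2+m(s-m)}{s}+\frac{3s}{4}.
\end{equation}

\begin{proposition}\label{relation}
If $G$ has order $n$ and minimum degree $\delta\geq s$, then $\sigma_k^*(G)\geq f_k(\delta)-s$ and $\alpha_k^*(G)\leq\frac{n-k+1}{\delta-k+2}$.
\end{proposition}

\begin{proof}
By definition, every $k$-large set $I$ satisfies $\hat w_k(I)\geq f_k(\delta_G(I))-s$.
Since $f_k(d)-f_k(d-1)=2\lfloor d/s\rfloor\geq 0$, the first inequality follows.
Every $k$-light set $I$ satisfies $|I|(\delta+1-s)\leq n-s$, which gives the second.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $k\geq 3$, and let $G$ be a graph of order $n>k$. Suppose that
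\begin{itemize}
\item[(i)] $\sigma_k^*(G)\geq n-\frac{k-1}{2}$, or
\item[(ii)] $\sigma_k^*(G)\geq n-k+2$ and $\delta(G)\geq 8k^2$.
\end{itemize}
Then $G$ has a $k$-proper partition with at most $\alpha_k^*(G)$ parts.
\end{theorem}

For $k=2$, condition (i) is the hypothesis of Theorem~\ref{fko}, because degree sums are integers.

\begin{remark}
The bound on the number of parts and the bound $n-k+2$ in (ii) are best possible for every $k$.
The bound in (i) is best possible for $k=3$.
For $k\geq 4$, we show only that it cannot be lowered by 3.
In particular, for $k\geq 8$ some minimum degree assumption is needed in (ii).
\end{remark}

The first consequence is the correct form of Conjecture~\ref{conj}. It holds for all $n$.

\begin{corollary}\label{sqrt}
Let $k\geq 3$.
Every graph of order $n$ with minimum degree
\[
\delta\geq\sqrt{(k-1)n}+\frac{k-3}{2}
\]
has a $k$-proper partition with at most $\frac{n-k+1}{\delta-k+2}$ parts.
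In particular, Conjecture~\ref{conj} is true for $k=3$.
\end{corollary}

\begin{proof}
From $n\geq\delta+1\geq\sqrt{sn}+s/2$ we get $n>s$, and then $n\geq\delta+1>3s/2\geq k$.
By \eqref{eq:f} and Proposition~\ref{relation}, $\sigma_k^*(G)\geq n-s/4$.
Now apply Theorem~\ref{main}(i) and the bound on $\alpha_k^*(G)$.
\end{proof}

We shall see that $\frac{k-3}{2}$ cannot be replaced by any smaller constant.
Hence Conjecture~\ref{conj} has infinitely many counterexamples for every $k\geq 4$.
Theorem~\ref{main} and Proposition~\ref{relation} also give a finer statement.

\begin{corollary}\label{exact}
Let $k\geq 3$, and let $G$ have order $n$ and minimum degree $\delta\geq 2k-2$.
If $n\leq f_k(\delta)-\frac{k-1}{2}$, or if $n<f_k(\delta)$ and $\delta\geq 8k^2$, then $G$ has a $k$-proper partition with at most $\frac{n-k+1}{\delta-k+2}$ parts.
\end{corollary}

For every $\delta\geq 2k-2$, we construct a graph of order $f_k(\delta)$ with minimum degree $\delta$ and no $k$-proper partition.
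Thus $f_k(\delta)$ is the least order of such a graph when $k=3$ or $\delta\geq 8k^2$.
In the remaining cases, the least order is determined up to an error smaller than $\frac{k-1}{2}$.

Finally, a graph with $\delta(G)\geq s\alpha(G)$ has no $k$-large set, so we obtain the following.

\begin{corollary}
Let $k\geq 3$.
Every graph $G$ with more than $k$ vertices and $\delta(G)\geq(k-1)\alpha(G)$ has a $k$-proper partition with at most $\alpha(G)$ parts.
\end{corollary}

Theorem~\ref{main} is proved in Section 2, and the examples are given in Section 3.

\section{Proof of Theorem \ref{main}}

The proofs for $k=2$ use the block decomposition.
We replace it by a procedure that repeatedly cuts along small separators, a device that goes back to Mader~\cite{Mader} and is also used in \cite{Nikiforov}.
Our private vertices play the role of the non-cut-vertices in \cite{Borozan,FKO}, and we bound the number of parts by choosing one of them from each part, as in \cite{FKO}.
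The parts are removed one at a time, as in the greedy argument of \cite{Borozan}.
The main new ingredients are the order in which they are removed and the count that applies when the procedure fails.

Fix $k\geq 3$ and a graph $G$ of order $n>k$ satisfying (i) or (ii).
A vertex of degree less than $s$ would form a $k$-large set with $\hat w_k=0$, so $\delta(G)\geq s$.

\subsection{A decomposition procedure}

A \textit{separation} of $X\subseteq V(G)$ is a triple $(A,S,B)$ of disjoint sets with union $X$ such that $|S|\leq s$, the sets $A$ and $B$ are nonempty, and no edge joins $A$ to $B$.
We call $S$ the \textit{separator} and $A,B$ the \textit{sides}.
A set with no separation is $k$-connected unless it has at most $s+1$ vertices.

The procedure keeps a set $Z\subseteq V(G)$ and a family of vertex sets called \textit{pieces}, each of which is \textit{active} or \textit{finished}.
At the start, $Z=\emptyset$ and there is one piece $V(G)$, which is active.
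Vertices outside $Z$ are \textit{private}, and $P(X)$ denotes the set of private vertices of a piece $X$.
The following condition holds at the start and will be maintained.
\begin{itemize}
\item[$(*)$] If there are $q$ pieces, then every private vertex has degree at least $sq$.
\end{itemize}
For $x\in P(X)$, let $\eta_X(x)=|X\setminus N[x]|$.
The \textit{priority} $\pi(X)$ is the largest integer such that $\eta_X(x)\geq\pi(X)$ for all but at most $s$ vertices $x\in P(X)$.
(We shall see that $|P(X)|>s$.)

If some active piece $X$ has a separation $(A,S,B)$, we do one of the following.
\begin{description}
\item[Trim.] If one side, say $A$, has no private vertex, replace $X$ by $B\cup S$.
The vertices of $A$ are said to be \textit{trimmed}.
\item[Split.] Otherwise, replace $X$ by the two pieces $A\cup S$ and $B\cup S$, and add $S$ to $Z$.
If this would violate $(*)$, stop instead.
\end{description}
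If there are active pieces but none has a separation, we do the following.
\begin{description}
\item[Finish.] Choose an active piece $H$ of largest priority and, subject to this, of largest depth (defined below).
If $H$ is not $k$-connected, stop.
Otherwise, declare $H$ finished and replace every other active piece $X$ by $X\setminus H$.
The vertices of $X\cap H$ are said to be \textit{lost} by $X$.
\end{description}
All replacements are active. We also stop when every piece is finished.

The pieces that ever occur form a rooted tree, in which the children of a piece are the pieces that replace it.
A replacement is a new node even if it equals its parent as a set.
The \textit{path to $X$} starts at the root, and the \textit{depth} $h(X)$ is the number of splits above $X$.
If there are $q$ pieces, then there have been $q-1$ splits, so every depth is at most $q-1$.

Two pieces present at the same time meet only in the separator of the split at which their paths diverge.
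By induction on the steps, we have the following facts.
Each private vertex lies in exactly one current piece, and private vertices of different current pieces are non-adjacent.
Private vertices are never trimmed or lost.
Every vertex of $X\setminus P(X)$, and every vertex trimmed or lost on the path to $X$, lies in the separator of a split above $X$.

Let $\ell(X)$ be the number of vertices lost on the path to $X$.
Each earlier finishing step contributes at most $s$ to $\ell(X)$.
For $x\in P(X)$, let $c_X(x)$ be the number of neighbors of $x$ trimmed on this path.
Every neighbor of $x$ is in $X$ or was trimmed or lost on this path. Hence
\begin{align}
D(x)+\eta_X(x)&\leq |X|+\ell(X)+c_X(x),\label{eq:deg}\\
D(x)+\eta_X(x)&\leq |P(X)|+s\,h(X).\label{eq:priv}
\end{align}
Every piece has a private vertex, so $(*)$ and \eqref{eq:priv} give $|P(X)|\geq s+1$.
There are never more than $n$ pieces, and so the procedure terminates.

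We shall often use two properties of the priority.
First, it does not increase when vertices are trimmed or lost.
Second, a separation $(A,S,B)$ of $X$ gives $\pi(X)\geq\min\{|A|,|B|\}$, and it gives $\pi(X)\geq|A|$ if $A$ has no private vertex.

\subsection{Fundamental properties of the pieces}

From now on, $Y_1,\dots,Y_q$ are the pieces at the moment the procedure stops, and $Z$ has its final value.
Thus $|Z|\leq s(q-1)$.
Let $P_i=Y_i\setminus Z$, and let $y_i$ be a vertex of least degree in $P_i$.
If $Y_i$ is finished, let $t_i$ be the number of splits made after it was finished. Otherwise let $t_i=0$.

A \textit{version} of $Y_i$ is $Y_i$ itself or an ancestor below which $Y_i$ is the only leaf.
Every version $X$ of $Y_i$ has $P(X)=P_i$, and we put
\[
\varphi(X)=|X|+\ell(X)+\frac1s\sum_{x\in P_i}c_X(x).
\]

\begin{lemma}\label{count}
For each $i\in[q]$, let $X_i$ be a version of $Y_i$.
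For each trim made strictly above some $X_i$, count the edges between the trimmed side and the vertices of $Z$ in the separator, and let $g$ be the total. Then
\[
\sum_{i=1}^q\bigl(\varphi(X_i)-s-st_i\bigr)\leq n-s-\frac gs.
\]
\end{lemma}

\begin{proof}
The quantity $|X|+\ell(X)-s$ equals $n-s$ at the root.
It is unchanged when vertices are lost, and it drops by $|A|$ when a side $A$ is trimmed.
When $X$ is split, its sum over the two children exceeds its value at $X$ by at most $\ell(X)$.
The sum of $\ell(X)$ over all splits is at most $s\sum_i t_i$.
Hence
\[
\sum_{i=1}^q\bigl(|X_i|+\ell(X_i)-s-st_i\bigr)\leq n-s-J,
\]
where $J$ is the sum of $|A|$ over the trims in the statement.
At such a trim, at most $s|A|$ edges join $A$ to the separator.
Therefore $g+\sum_i\sum_{x\in P_i}c_{X_i}(x)\leq sJ$, and the lemma follows.
\end{proof}

Call $Y_i$ \textit{small} if $|P_i|<2s$.
Put $\theta_i=\frac{s-1}{4}$ if $Y_i$ is small, and $\theta_i=0$ otherwise.
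By $(*)$ and \eqref{eq:priv}, a small piece has depth $q-1$.
At most two of the pieces $Y_i$ have this depth, so
\begin{equation}\label{eq:theta}
\sum_{i=1}^q\theta_i<\frac s2.
\end{equation}

\begin{lemma}\label{root}
Let $X$ be a version of $Y_i$, and let $R\subseteq P_i$.
\begin{itemize}
\item[(a)] If $|R|\geq s$, then some $x\in R$ satisfies $D(x)+\eta_X(x)\leq\varphi(X)$.
\item[(b)] If $|P_i\setminus R|\leq s$, then some $x\in R$ satisfies $D(x)+\eta_X(x)\leq\varphi(X)+\theta_i$.
\item[(c)] We have $D(y_i)\leq\varphi(Y_i)$ and $D(y_i)+\pi(Y_i)\leq\varphi(Y_i)+\theta_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the average of $D(x)+\eta_X(x)$ over any $s$ vertices of $P_i$ is at most $\varphi(X)$. This proves (a).

For (b), we may assume that $p=|R|<s$. Then $p\geq 1$ and $Y_i$ is small.
Let $M$ be the minimum of $D(x)+\eta_X(x)$ over $R$. By \eqref{eq:priv}, $M\leq sq+p$.
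Averaging over $R$ and $s-p$ further vertices of $P_i$, and using $(*)$, we get
\[
\varphi(X)\geq\frac{pM+(s-p)(sq+1)}{s}\geq M-\frac{(s-p)(p-1)}{s}\geq M-\frac{s-1}{4}.
\]

For (c), apply (a) to $P_i$ and (b) to $\{x\in P_i\mid\eta_{Y_i}(x)\geq\pi(Y_i)\}$.
\end{proof}

The next lemma shows that the order of finishing pays for the terms $st_i$ in Lemma~\ref{count}.
By $(*)$, its hypothesis always holds with $m=1$.

\begin{lemma}\label{early}
Let $m\geq 1$, and suppose that each of $P_1,\dots,P_q$ contains a vertex $x$ with $D(x)\geq sq+m$.
Let $t_i\geq 1$.
Then each side of the first split made after $Y_i$ was finished has at least $st_i+m$ private vertices at that time.
Moreover, $\pi(Y_i)\geq st_i+m$ and $|P_i|>3s$.
\end{lemma}

\begin{proof}
Let $X$ be the piece that is split.
All splits above $X$ were made before $Y_i$ was finished, so the children of $X$ have depth at most $q-t_i$.
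Each side contains one of $P_1,\dots,P_q$.
Applying \eqref{eq:priv} to the children gives the first statement, and hence $\pi(X)\geq st_i+m$.

When $Y_i$ was chosen, an ancestor of $X$ was active, and no split was made until that of $X$.
Thus $\pi(Y_i)\geq\pi(X)\geq st_i+m$.
Finally, $h(Y_i)\leq q-2$, so \eqref{eq:priv} gives $|P_i|\geq sq+1+\pi(Y_i)-s(q-2)>3s$.
\end{proof}

\begin{lemma}\label{light}
We have $q\leq\alpha_k^*(G)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{root}(c) and \ref{early}, $D(y_i)\leq\varphi(Y_i)-st_i$ for every $i$.
By Lemma~\ref{count}, the independent set $\{y_1,\dots,y_q\}$ is $k$-light.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{first}

Suppose that $G$ has no $k$-proper partition with at most $\alpha_k^*(G)$ parts.
By Lemma~\ref{light}, it has none with $q$ parts.
For each way in which the procedure can stop, we find a $k$-large set $I$ with $\hat w_k(I)<n-s/2$.
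This contradicts (i).

\medskip\noindent
\textbf{Case 1:} A split would violate $(*)$.

Let $X=Y_q$ be the piece in question and $(A,S,B)$ its separation.
Let $Y_1,\dots,Y_j$ be the finished pieces.
Take vertices $y_A$ and $y_B$ of least degree in $A\cap P_q$ and $B\cap P_q$, respectively, and put $I=\{y_1,\dots,y_{q-1},y_A,y_B\}$.
Since $(*)$ holds now and would fail after the split, $\delta_G(I)+1=sq+m$ for some $m\in[s]$.
Thus $I$ is $k$-large.

Write $D(y_A)=sq+m_A$, $D(y_B)=sq+m_B$, $u=m_A+m_B$ and $|P_q|=s+p$.
Since $N[y_A]\subseteq A\cup S\cup Z$, we have $|A|\geq m_A\geq m$, and likewise $|B|\geq m_B\geq m$.
Hence
\begin{equation}\label{eq:sides}
D(x)+\eta_X(x)\geq sq+u\qquad\text{for all }x\in P_q\setminus S.
\end{equation}
With \eqref{eq:priv}, this gives $p\geq u\geq 2m$.

For $i\in[j]$ we have $\pi(Y_i)\geq st_i+m$.
If $t_i\geq 1$, this is Lemma~\ref{early}.
If $t_i=0$, then a version of $X$ was active when $Y_i$ was chosen, so $\pi(Y_i)\geq\pi(X)\geq m$.
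Define
\[
L_i=D(y_i)+st_i+m-\varphi(Y_i)\quad(i\in[j]),\qquad L_q=sq+u+(q-1-j)m-\varphi(X).
\]
By Lemma~\ref{root}(c), $L_i\leq\theta_i$ for $i\in[j]$, and $D(y_i)\leq\varphi(Y_i)$ for $j<i<q$.
By Lemma~\ref{count},
\begin{equation}\label{eq:case1}
\hat w_k(I)=\sum_{i=1}^{q-1}(D(y_i)-s)+(sq+u-s)+(q-1)m\leq n-s+L_q+\sum_{i=1}^jL_i.
\end{equation}

\begin{claim}\label{Lq}
$L_q\leq (s+m-p)^+(u-1)/s$.
\end{claim}

\begin{proof}
The inclusion $N[y_A]\subseteq A\cup S\cup Z$ also gives $|A\cap P_q|\geq m$, and likewise $|B\cap P_q|\geq m$.
Choose $m$-sets $R_A\subseteq A\cap P_q$ and $R_B\subseteq B\cap P_q$.
Since $|P_q\setminus R_A|\geq s$ and $|P_q\setminus(S\cup R_A)|\geq p-m$, there is an $s$-set $R$ with $R_B\subseteq R\subseteq P_q\setminus R_A$ and $|R\cap S|\leq(s+m-p)^+$.

Put $e=|A|-m_A$.
By \eqref{eq:deg}, the number $|X|+\ell(X)+c_X(x)$ is at least $sq+u+e$ for $x\in R_B$, at least $sq+u$ for $x\in R\setminus S$, and at least $sq+1$ for $x\in R\cap S$.
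For $x\in R_A$ we have
\[
c_X(x)\geq D(x)-|A|-s-\ell(X)\geq s(q-1-j)-e.
\]
When we sum over $R\cup R_A$, the terms with $e$ cancel, and we obtain
\[
s\varphi(X)\geq s(sq+u)-(s+m-p)^+(u-1)+ms(q-1-j).\qedhere
\]
\end{proof}

\begin{claim}\label{loss}
$L_q+\sum_{i=1}^jL_i<s/2$.
\end{claim}

\begin{proof}
If $p\geq s+m$, then $L_q\leq 0$ by Claim~\ref{Lq}.
If $j=q-1$, then $L_q\leq\theta_q$ by \eqref{eq:sides} and Lemma~\ref{root}(b).
In both cases \eqref{eq:theta} proves the claim.
So assume that $p<s+m$ and $j\leq q-2$.
Then $h(X)=q-1$ by \eqref{eq:priv} and \eqref{eq:sides}. Since $2m\leq u\leq p$,
\[
L_q<\frac{(s+m-p)p}{s}\leq\frac{(s-p/2)p}{s}\leq\frac s2.
\]
We may therefore assume that some finished piece $Y_b$ is small.
Then the paths to $X$ and $Y_b$ diverge at the last split, $t_b=0$, and no other finished piece is small.
Write $|P_b|=s+p'$, where $p'<s$.
At least $p'$ vertices $x\in P_b$ have $\eta_{Y_b}(x)\geq m$.
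Averaging \eqref{eq:deg} over an $s$-subset of $P_b$ containing $p'$ of them, we get $\varphi(Y_b)\geq D(y_b)+mp'/s$.
Thus $L_b\leq m(s-p')/s$.

We next bound $s-p'$.
The number $\varphi(X)-|P_q|$ is a sum of contributions of the vertices $z\in Z$.
The contribution is 1 if $z$ is in $X$ or is lost on the path to $X$, it is $|N(z)\cap P_q|/s\leq 1$ if $z$ is trimmed on that path, and it is 0 otherwise.
The same description applies to $\varphi(Y_b)-|P_b|$.
A vertex trimmed above the last split has at most $s$ neighbors in $P_q\cup P_b$.
Hence the two contributions of $z$ add up to at most 1, unless $z$ lies in the last separator or is lost above the last split.
There are at most $s+s(j-1)\leq s(q-2)$ such vertices. Therefore
\[
\varphi(X)+\varphi(Y_b)\leq(s+p)+(s+p')+s(q-1)+s(q-2)=2sq+p+p'-s.
\]
On the other hand, $\varphi(Y_b)\geq sq+m$, and $\varphi(X)\geq sq+m$ because $L_q<u$ and $j\leq q-2$.
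So $s-p'\leq p-2m$, and
\[
L_q+L_b<\frac{p(s+2m-p)-2m^2}{s}\leq\frac{(s+2m)^2/4-2m^2}{s}=\frac s4+\frac{m(s-m)}{s}\leq\frac s2.\qedhere
\]
\end{proof}

Claim~\ref{loss} and \eqref{eq:case1} complete Case 1.

\medskip\noindent
\textbf{Case 2:} The piece chosen in a finishing step is not $k$-connected.

Let $Y_q$ be this piece. Then $Y_q=P_q$ has exactly $s+1$ vertices, and $q\geq 2$ since $n>k$.
By $(*)$, we have $|Z|=s(q-1)$ and $N[x]=Y_q\cup Z$ for every $x\in Y_q$.
Also, $h(Y_q)=q-1$ by \eqref{eq:priv}.
A vertex with $s+1$ neighbors in $Y_q$ cannot be trimmed on the path to $Y_q$, so all of $Z$ is lost on that path.
Hence $Y_1,\dots,Y_{q-1}$ are finished, and $Y_1,\dots,Y_q$ partition $V(G)$.

For $i<q$, let $S_i$ be the separator of the split at which the paths to $Y_i$ and $Y_q$ diverge.
The side containing $P_i$ has no neighbor in $Y_q$, so it avoids $Z$ and equals $P_i$.
As $Y_1,\dots,Y_{q-1}$ cover $Z$, it follows that $Y_i=P_i\cup S_i$ and $|S_i|=s$.
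In particular, nothing was ever trimmed.

Let $H=Y_{q-1}$ be the piece finished last, and put $P=P_{q-1}$ and $S=S_{q-1}$. Note that $\ell(H)\leq s(q-2)$.
The union of $Y_q$ with any nonempty subset of $S$ is $k$-connected.
Since $s\geq 2$ and $G$ has no $k$-proper partition with $q$ parts, neither $P$ nor any set $P\cup\{z\}$ with $z\in S$ is $k$-connected.

\begin{claim}
Some two non-adjacent vertices $x,x'\in P$ have fewer than $2s$ common neighbors in $H$. Moreover, $\pi(H)\geq 1$.
\end{claim}

\begin{proof}
If $|P|=s+1$, then $(*)$ shows that $P\cup\{z\}$ is a clique of order $k+1$ for $z\in S$, a contradiction.
So $P$ has a separation, and $\pi(H)\geq 1$.

Suppose that the first statement fails.
Then every separation $(A,T,B)$ of $P$ has $|T|=s$, and all edges between $A\cup B$ and $S$ are present.
Fix one such separation.
Each vertex of $T$ has at least $sq-\ell(H)\geq 2s$ neighbors in $H$, and so it has at least $s+1-|A\cup B|$ neighbors in $S$.
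Since $|T|=|S|$, some $z\in S$ has at least $s+1$ neighbors in $P$.

Take a separation of $P\cup\{z\}$.
The set $\{z\}$ is not one of its sides, so deleting $z$ leaves a separation of $P$.
The separator of the latter already has size $s$, so $z$ lies in a side.
But $z$ has neighbors in both sides, a contradiction.
\end{proof}

For these two vertices,
\[
D(x)+D(x')\leq|H|+2s-1+2\ell(H)\leq\varphi(H)+sq-1.
\]
For $i\leq q-2$ we have $\pi(Y_i)\geq st_i+1$, by Lemma~\ref{early} if $t_i\geq 1$ and by $\pi(Y_i)\geq\pi(H)$ otherwise.
As nothing was trimmed, \eqref{eq:deg} gives $D(y_i)+1\leq\varphi(Y_i)-st_i$.
Finally, $D(y_q)=sq+1\leq\varphi(Y_q)$.
Thus $I=\{y_1,\dots,y_{q-2},x,x',y_q\}$ is $k$-large, and Lemma~\ref{count} yields
\begin{equation}\label{eq:case2}
\hat w_k(I)\leq n-s-(q-2)+(sq-1-s)-(q-1)(s-1)=n-s.
\end{equation}

\medskip\noindent
\textbf{Case 3:} All pieces are finished.

The pieces are disjoint and $k$-connected, so $U=V(G)\setminus\bigcup_iY_i$ is nonempty.
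We first find a subset of $U$ with few neighbors.
Start with $Q=U$ and search the tree depth-first from the root.
Whenever we visit a node $X$, we will have $\emptyset\neq Q\subseteq X$, so $X$ is not a leaf.
We proceed as follows.
\begin{itemize}
\item If $X$ is replaced in a finishing step, or if a side disjoint from $Q$ is trimmed from $X$, visit the child of $X$.
\item If a side $A$ meeting $Q$ is trimmed from $X$, replace $Q$ by $Q\cap A$, call $X$ an \textit{end}, and do not search below $X$.
\item If $X$ is split and $Q$ is contained in the separator, visit the two children in turn.
\item If $X$ is split along $(A,S,B)$ and $Q$ meets a side, say $A$, replace $Q$ by $Q\cap A$, call the child $B\cup S$ an \textit{exit}, and visit only the child $A\cup S$.
\end{itemize}
Let $Q$ have its final value.
With each end or exit we associate the separator of the corresponding trim or split.
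Every $Y_i$ lies at or below exactly one end or exit, whose separator we denote by $T_i$. Then
\begin{equation}\label{eq:Q}
N(Q)\cap Y_i\subseteq T_i\quad\text{for all }i,\qquad\text{and}\qquad N(Q)\subseteq T_1\cup\dots\cup T_q.
\end{equation}
Indeed, $T_i$ separates $Q$ from $Y_i\setminus T_i$ within the piece that was trimmed or split.
Also, a vertex dropped from $Q$ during the search either lies in the separator used at that moment or has no neighbor in the new $Q$.

Let $\mu$ be the number of ends. Then $Q$ is contained in the separators of exactly $\mu-1$ visited splits.
The vertices of $Q$ are not private when they are trimmed from an end, so they lie in the separator of a split above it.
Hence $\mu\geq 2$, and $a:=|Q|\leq s$.
Let $v$ be a vertex of least degree in $Q$.

For each $i$, let $R_i=P_i\setminus T_i$ if $t_i=0$, and let $R_i=\{x\in P_i\setminus T_i\mid\eta_{Y_i}(x)>st_i\}$ if $t_i\geq 1$.
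In the latter case, $|R_i|\geq s$ by Lemma~\ref{early}.
So Lemma~\ref{root}(a) or (b) applies to every $R_i$.
By \eqref{eq:Q}, no vertex of $R_i$ is adjacent to $v$.

\medskip\noindent
\textbf{Subcase 3.1:} $D(v)\leq sq$.

Choose $x_i\in R_i$ with $D(x_i)+\eta_{Y_i}(x_i)\leq\varphi(Y_i)+\theta_i$.
Write $D(v)=sq'+m$ with $m\in[s]$, so that $q'\leq q-1$.
By $(*)$, the set $I=\{v,x_1,\dots,x_{q'}\}$ is $k$-large, and $q'm\leq D(x_q)-s$.
By Lemma~\ref{count},
\begin{equation}\label{eq:case31}
\hat w_k(I)\leq\sum_{i=1}^q(D(x_i)-s)\leq n-s+\sum_{i=1}^q\theta_i-|\{i\mid t_i\geq 1\}|.
\end{equation}
This is less than $n-s/2$ by \eqref{eq:theta}.

\medskip\noindent
\textbf{Subcase 3.2:} $D(v)>sq$.

Since $a\leq s$, \eqref{eq:Q} shows that there are at least $q$ ends and exits.
So each of them is a version of a single $Y_i$, and we call the index $i$ an end or an exit accordingly.

For an end $i$, let $X_i$ be the end node and $A_i\supseteq Q$ its trimmed side.
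Every $x\in R_i$ has $\eta_{X_i}(x)\geq|A_i|+\eta_{Y_i}(x)$, so we can choose $x_i\in R_i$ with
\begin{equation}\label{eq:end}
D(x_i)+|A_i|\leq\varphi(X_i)-st_i+\theta_i.
\end{equation}
For an exit $i$, let $X_i=Y_i$ and $x_i=y_i$. Since $T_i\subseteq Z$, this vertex is not adjacent to $v$.
Put $I=\{v,x_1,\dots,x_q\}$.
As $D(v)\leq sq+a$, we have $\delta_G(I)+1=sq+m$ with $1\leq m\leq a$, and $I$ is $k$-large.

Call an exit $i$ \textit{poor} if $\pi(Y_i)<st_i+m$, and let $r$ be the number of poor exits.
By Lemma~\ref{early}, a poor exit has $t_i=0$.
By Lemma~\ref{root}(c), we have $D(x_i)\leq\varphi(X_i)$ for poor exits, and
\begin{equation}\label{eq:exit}
D(x_i)+m\leq\varphi(X_i)-st_i+\theta_i
\end{equation}
for the other exits. The next claim makes up for the poor exits.

\begin{claim}\label{poor}
With $g$ as in Lemma~\ref{count}, we have $g/s+\sum_{i\text{ end}}|A_i|\geq(\mu+r-1)m+a$.
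\end{claim}

\begin{proof}
When the piece of a poor exit is finished, all splits have been made and all active pieces have priority less than $m$.
For an end $i$, the node $X_i$ and all earlier versions of $Y_i$ have priority at least $|A_i|\geq m$.
Hence every set $A_i$ is trimmed before any poor exit is finished.

Let $W$ be the set of vertices of $N(Q)$ that lie in no $T_i$ with $i$ not poor.
Each vertex of $Q$ has at least $sq+m-a-s(q-r)$ neighbors in $W$.
So at least $a(sr-a+m)$ edges join $Q$ to $W$.

Let $y\in W$.
By \eqref{eq:Q}, $y\in Y_i$ is possible only if $i$ is poor, so $y$ is not lost above any end.
Follow $y$ from the root through visited nodes.
Since $y$ has a neighbor in $Q$, at every visited split it passes to a visited child.
So there are two possibilities.
If $y$ is trimmed from a visited node that is not an end, then its neighbors in $Q\subseteq Z$ lie in the separator, and the edges from $y$ to $Q$ are counted by $g$.
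Otherwise $y$ reaches an end $X_i$, and then $y\in A_i\setminus Q$. Therefore
\[
a(sr-a+m)\leq g+s\sum_{i\text{ end}}(|A_i|-a).
\]
Using $m\leq a\leq s$ and $\mu\geq 2$, we obtain
\[
\frac gs+\sum_{i\text{ end}}|A_i|\geq(\mu+r)a-(a-m)\geq(\mu+r-1)m+a.\qedhere
\]
\end{proof}

There are $q-\mu-r$ exits that are not poor.
Combining \eqref{eq:end}, \eqref{eq:exit}, Claim~\ref{poor} and Lemma~\ref{count}, we get
\begin{equation}\label{eq:case32}
\hat w_k(I)=\sum_{i=1}^q(D(x_i)-s)+(q-1)m+(D(v)-sq)\leq n-s+\sum_{i\text{ not poor}}\theta_i.
\end{equation}
This is less than $n-s/2$ by \eqref{eq:theta}, and Theorem~\ref{main}(i) is proved.

\subsection{Proof of Theorem \ref{main}(ii)}

Now let $\delta(G)\geq 8k^2$, and suppose again that the required partition does not exist.
The estimates of Subsection~\ref{first} did not use condition (i), and we keep their notation.
It suffices to find a $k$-large set $I$ with $\hat w_k(I)\leq n-s$.
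In Case 2, this is \eqref{eq:case2}.
In every case we found a vertex of degree less than $s(q+1)$, so $q\geq 8s+16$.
We show that whenever an error term occurs, many finished pieces contribute more than we have used.
In Case 1 and Subcase 3.1, put $X_i=Y_i$ for all $i$.

\begin{claim}\label{thin}
Let $|P_b|=s+p_b$ with $p_b<2s$, and let $j_b$ be the number of finishing steps on the path to $X_b$.
Then $|Z|>s(q-1)-p_b$, and $|(P_b\cup Z)\setminus N[x]|<p_b$ for all $x\in P_b$.
Fewer than $3s$ vertices of $Z$ are neither in $X_b$ nor lost on the path to $X_b$.
In particular, $|Z\setminus X_b|<s(j_b+3)$.
\end{claim}

\begin{proof}
For $x\in P_b$, we have $N[x]\subseteq P_b\cup Z$ and $sq<D(x)\leq|P_b\cup Z|\leq sq+p_b$.
This gives the first two inequalities.
A vertex of $Z$ that is neither in $X_b$ nor lost on the path to $X_b$ has at most $s$ neighbors in $P_b$, and so it has at least $p_b$ non-neighbors there.
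The number of such vertices is at most $(s+p_b)(p_b-1)/p_b<3s$.
\end{proof}

We first treat Subcase 3.1.
If at most one piece is small, number the pieces so that $Y_1,\dots,Y_{q-1}$ are not small.
Since $x_q\notin I$, we may use $y_q$ in place of $x_q$, and Lemma~\ref{root}(c) gives $\hat w_k(I)\leq n-s$.

Suppose that two pieces $Y_b$ and $Y_{b'}$ are small. Their paths diverge at the last split.
By Claim~\ref{thin}, $y_{b'}$ has more than $s(q-3)$ neighbors in $Z$.
More than $s(q-6)$ of them are in $Y_b$ or are lost on the path to $Y_b$.
Each of these lies in the last separator or is lost above the last split.
So more than $q-7$ indices $i$ have $t_i\geq 1$, and \eqref{eq:case31} gives $\hat w_k(I)\leq n-s$.

It remains to treat Case 1 and Subcase 3.2. We choose an index $b$ as follows.
\begin{itemize}
\item In Case 1, let $b=q$ if $p<s+m$. Otherwise, let $Y_b$ be a small finished piece.
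\item In Subcase 3.2, let $Y_b$ be a small piece such that $b$ is not poor.
\end{itemize}
If there is no such index, we are done by \eqref{eq:case1} and Claim~\ref{Lq}, or by \eqref{eq:case32}.
Otherwise, Claim~\ref{thin} applies to $b$, and we have $\pi(X_b)\geq m$ and $h(X_b)=q-1$.
Thus all splits lie on the path to $X_b$.

\begin{claim}\label{many}
We have $j_b\geq q-s-8$. In Subcase 3.2, we also have $\mu\leq s$.
\end{claim}

\begin{proof}
We use Claim~\ref{thin} throughout.
In Case 1 with $b=q$, the vertex $y_A$ has no neighbor in $B$, and $y_B$ has none in $A$.
So $|X\cap Z|<s+2p<5s$, and $s(q-3)<|Z|<s(j_b+8)$.
Hence $j_b\geq q-10\geq q-s-8$.

In Case 1 with $b\neq q$, we have $\min\{|A|,|B|\}\leq\pi(X)\leq\pi(Y_b)<s$, say $|A|<s$.
Then $y_A$ has fewer than $2s$ neighbors in $X$.
It has at most $s$ neighbors in $Y_b$, as they lie in the separator at which the two paths diverge.
Its other neighbors lie in $Z\setminus Y_b$. Hence $sq<s(j_b+6)$.

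In Subcase 3.2, the vertex $v$ lies in the separators of $\mu-1$ splits, so $|Z|\leq s(q-1)-(\mu-2)$.
Thus $\mu-2<p_b<s$, that is, $\mu\leq s$.
By \eqref{eq:Q}, $v$ has at most $s\mu\leq s^2$ private neighbors.
It has at most $2s$ neighbors in $X_b$, because $|A_b|<p_b$ if $b$ is an end.
Its other neighbors lie in $Z\setminus X_b$. Hence $sq<s(j_b+s+5)$.
\end{proof}

Let $Y_i$ be one of the $j_b$ pieces finished before $X_b$ appears, and let $X'_i$ be the ancestor of $X_b$ that was active when $Y_i$ was chosen.
Then
\[
\pi(Y_i)\geq\pi(X'_i)\geq st_i+m,
\]
by Lemma~\ref{early} if $t_i\geq 1$, and by $\pi(X_b)\geq m$ otherwise.
Call $i$ \textit{tight} if $\pi(Y_i)=st_i+m$.

\begin{claim}\label{tight}
At most $(q+1)/2$ indices are tight.
\end{claim}

\begin{proof}
If $i$ is tight, then the rule for breaking ties gives $h(Y_i)\geq h(X'_i)=q-1-t_i$.
So the paths to $Y_i$ and $X'_i$ diverge at the last split made before $Y_i$ was finished.
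Hence distinct tight indices have distinct values $t_i\in\{0,\dots,q-2\}$.

Suppose that $i$ and $i'$ are tight and $t_i=t_{i'}+1\geq 2$.
Let $(A',S',B')$ be the first split made after $Y_i$ was finished.
It is also the last split made before $Y_{i'}$ was finished, so we may assume that $P_{i'}\subseteq A'$ and $P_b\subseteq B'$.
By \eqref{eq:priv},
\[
|A'|\geq|P_{i'}|\geq sq+1+\pi(Y_{i'})-s(q-t_i)>st_i+m.
\]
The set $B'$ contains the private vertices of both sides of the next split.
So Lemma~\ref{early} gives $|B'|\geq 2(st_{i'}+m)>st_i+m$.
Thus $\pi(X'_i)>st_i+m$, a contradiction.
Therefore no two consecutive positive values occur, and the claim follows.
\end{proof}

From the $j_b$ indices, discard the tight ones, the ends, and the index of the other small piece if there is one.
By Claims~\ref{many} and \ref{tight}, at least
\[
(q-s-8)-\frac{q+1}{2}-s-1\geq\frac s2
\]
indices remain.
Each of them has $\pi(Y_i)\geq st_i+m+1$.
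By Lemma~\ref{root}(c), this improves by 1 the bound $L_i\leq 0$ used in Claim~\ref{loss}, or the bound \eqref{eq:exit} used in \eqref{eq:case32}.
Hence $\hat w_k(I)<(n-s/2)-s/2=n-s$.
The proof of Theorem~\ref{main} is complete.

\section{Sharpness of Theorem \ref{main}}

Our first construction refines an example of Ferrara, Magnant and Wenger~\cite{Ferrara} (see also \cite{Borozan}), in which one vertex has $s$ neighbors in each of several disjoint cliques.
Let $\delta+1=sq+m$ with $q\geq 2$ and $m\in[s]$.
Take disjoint cliques $Q,K,C_1,\dots,C_q$ with $|Q|=m$, $|K|=s-m$ and $|C_i|=\delta+1-s+m$.
Choose $T'_i\subseteq T_i\subseteq C_i$ with $|T'_i|=m$ and $|T_i|=s$.
For each $i$, join $K$ completely to $C_i$, join $Q$ completely to $T_i$, and delete all edges inside $T'_i$.
The resulting graph $G_\delta$ has minimum degree $\delta$ and order $n=f_k(\delta)$.

Suppose that a $k$-connected set $H$ meets $Q$.
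Since $|K\cup Q|=s$, we have $H\subseteq K\cup Q\cup C_i$ for some $i$.
In this subgraph, $T_i$ separates $Q$ from the remaining vertices, so $H\subseteq Q\cup T_i$.
Each vertex of $T'_i$ has only $s$ neighbors in $Q\cup T_i$, so $H$ avoids $T'_i$.
This leaves only $s$ vertices, a contradiction.
Thus $G_\delta$ has no $k$-proper partition.

By Proposition~\ref{relation}, $\sigma_k^*(G_\delta)\geq n-k+1$.
So the bound on $\sigma_k^*$ is sharp in Theorem~\ref{main}(ii), and also in Theorem~\ref{main}(i) for $k=3$.
The same graphs show that $f_k(\delta)$ cannot be increased in Corollary~\ref{exact} when $k=3$ or $\delta\geq 8k^2$.
By \eqref{eq:f}, they satisfy
\[
\delta-\sqrt{(k-1)n}\to\frac{k-3}{2}\qquad(\delta\to\infty).
\]
Hence the constant in Corollary~\ref{sqrt} is best possible, and Conjecture~\ref{conj} fails for every $k\geq 4$.
For example, when $k=4$, the graph $G_8$ has order 21 and minimum degree $8>\sqrt{3\cdot 21}$.

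Next, we show that the bound in Theorem~\ref{main}(i) cannot be lowered by 3 for $k\geq 4$.
Take disjoint cliques $A,B,S,C$ with $|A|=\lceil s/2\rceil$, $|B|=s+1-|A|$, $|S|=s$ and $|C|=s(s+3)$, and a further independent set $W$ of size $s$.
Join $S\cup W$ completely to $A\cup B$, and join $W$ completely to $C$.
Then delete a matching of size $s$ between $W$ and $A\cup B$.
The resulting graph $G'$ has order $n=3s+1+|C|$ and minimum degree $2s$.

A $k$-connected set meeting $A\cup B$ avoids $C$, since $|W|=s$.
It then avoids $W$, whose vertices have only $s$ neighbors outside $C$.
So it lies in $A\cup S$ or in $B\cup S$.
As $|A\cup B\cup S|=2s+1$, no two such sets are disjoint, and $G'$ has no $k$-proper partition.

Let $I$ be a $k$-large set of $G'$. Then $|I|\geq 3$.
Since $\alpha(G')\leq s+2$, a vertex of least degree in $I$ lies outside $W\cup C$.
If $I$ has at least two vertices in $W\cup C$, then $\hat w_k(I)\geq 2|C|\geq n$.
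Otherwise, $I$ consists of one vertex from each of $A$, $B$ and $W\cup C$, and
\[
\hat w_k(I)\geq 2(|A|-1)+(s+|B|-1)+|C|=n-\lfloor s/2\rfloor-3.
\]
Thus $\sigma_k^*(G')\geq n-\frac{k-1}{2}-3$.

Finally, let $q\geq 2$, and let $G''$ be the join of $K_s$ with $q$ disjoint cliques, each of order at least $sq$.
Then $\alpha_k^*(G'')\leq\alpha(G'')=q$ and $\sigma_k^*(G'')=+\infty$.
No $k$-connected set meets two of the $q$ cliques, so every $k$-proper partition has at least $q$ parts.
Hence the bound on the number of parts in Theorem~\ref{main} is attained.

\end{document}
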